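\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mom}{\mathsf{m}}
\newcommand{\dev}{\mathsf{r}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
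\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{A-\arabic{assu}}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{Kramers' law and relaxation times of mean-field diffusions, uniformly in the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ diffusions with mean-field interaction in a non-convex landscape at temperature $\eps$, when $\eps\to0$ and $N\to\infty$ with no relation between the two parameters. We first prove Kramers' law for the exit-time of a tagged particle. The interaction may be non-convex and superlinear, the metastable state need not be a Dirac mass, and the domain need not be stable. The law for the McKean--Vlasov diffusion follows as the case $N=\infty$.

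We then find the exact exponential order of the log-Sobolev constant and of the spectral gap, for every smooth repulsive (positive definite) interaction on the torus. Two barriers appear: the critical height $h_*$ of the equilibrium effective potential, and the depth $c_*$ of the deepest self-consistent trap. The log-Sobolev exponent is $\max(h_*,c_*)$, while that of the inverse spectral gap is $\max(h_*,c_*-\eps\log N)$. This extends the theorem of Holley, Kusuoka and Stroock to mean-field systems of arbitrarily large size.
\end{abstract}

\section{Introduction}

Let $X_t=(X^1_t,\dots,X^N_t)$ be a system of $N$ particles in a space $\X$, which is $\R^d$ or the torus $\T^d=\R^d/\mathbb{Z}^d$, solving
\begin{equation}\label{eq:sde}
\mathrm{d}X^i_t=\sqrt{2\eps}\dd B^i_t-\nabla W_{\mu_t}(X^i_t)\dd t,\qquad
\mu_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},\qquad
W_\nu=V+\int F(\cdot,z)\,\nu(\mathrm{d}z).
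\end{equation}
The $B^i$ are independent Brownian motions, $V$ is the confinement potential, $F$ is the interaction potential, and $W_\nu$ is the \emph{effective potential} created by $\nu$. For independent, identically distributed initial positions, $X^1$ converges in law as $N\to\infty$ to the self-stabilizing, or McKean--Vlasov, diffusion \cite{CGM,Sz}. That diffusion solves the same equation with $\mu_t$ replaced by its own law.

We are interested in two times. The first is the exit-time of one particle from a domain $\cD$,
\[
\tau=\inf\{t\ge0:\ X^1_t\notin\cD\}.
\]
The second is the time that the whole system needs to reach equilibrium. For fixed $N$, their exponential orders as $\eps\to0$ are given by Freidlin--Wentzell theory \cite{FW} and by the theorem of Holley, Kusuoka and Stroock \cite{HKS}. The errors in these results are not uniform in $N$. Propagation of chaos does not fill the gap, since in a non-convex landscape it gives no control over exponentially long times unless $N$ is extremely large.

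In this paper \emph{all limits are taken as $\eps\to0$ and $N\to\infty$ jointly, with no relation between $\eps$ and $N$}. A statement holds \emph{eventually} if it holds for all $\eps\le\eps_0$ and all $N\ge N_0$, where $N_0$ does not depend on $\eps$.

\subsection{Organization of the paper}

The rest of this section gives the assumptions and the basic objects. Section~\ref{s:main} states the results, compares them with the literature and describes their limits. Section~\ref{s:inter} collects the estimates on which they rest. The main results are deduced from these in Section~\ref{s:proofs}, and the estimates are proved in Section~\ref{s:interproofs}.

\subsection{Assumptions}

The first assumption is in force throughout.

\begin{assu}\label{a:pot}
The potentials are smooth, and one of the following holds.
\begin{description}
\item[(E)] $\X=\R^d$ and $F(y,z)=F_0(y-z)$ with $F_0$ radial. The functions $V$, $F_0$ and their first two derivatives grow at most polynomially. For some $\theta_1>\theta_2\ge0$ we have $\nabla^2V\succeq\theta_1\mathrm{Id}$ outside a compact set, and $\nabla^2F_0\succeq-\theta_2\mathrm{Id}$ everywhere.
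\item[(T)] $\X=\T^d$ and $F(y,z)=F(z,y)$.
\end{description}
\end{assu}

Apart from smoothness, (E) is the setting of Aleksian and Tugaut \cite{AT}, with $\eps=\sigma^2/2$. In that case we fix an even integer $p\ge4$ larger than the growth exponents above and put $\mom(\nu)=(\int(1+|y|^2)^{p/2}\dd\nu)^{1/p}$. In case (T) we put $\mom=1$. We only consider probability measures with $\mom<\infty$. Their \emph{energy} is
\[
\cE(\nu)=\int V\dd\nu+\frac12\iint F\dd\nu\dd\nu ,
\]
and it satisfies
\begin{equation}\label{eq:taylor}
\cE(\nu)=\cE(\mu)+\int W_\mu\dd(\nu-\mu)+\frac12\iint F\dd(\nu-\mu)\dd(\nu-\mu).
\end{equation}
The set $\cP_M=\{\mom\le M\}$ is weakly compact. On it, $\cE$ is continuous and $\nu\mapsto W_\nu$ is continuous into $C^2_{\rm loc}$. In case (E), every $W_\nu$ is uniformly convex at infinity, and $\cE(\nu)\ge a\int|y|^2\dd\nu-C$ for some $a>0$.

The next assumption is not needed for the exit-time.

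\begin{assu}\label{a:rep}
The interaction is repulsive: $\|\alpha\|^2:=\iint F\dd\alpha\dd\alpha\ge0$ for every compactly supported signed measure $\alpha$ of total mass zero.
\end{assu}

This says that $\cE$ is convex along linear interpolations. It does not make $V$, $F$ or $W_\nu$ convex. It holds for $-|y-z|^2$, for Gaussian kernels, and for two-layer neural networks with square loss \cite{Chizat}.

We now describe the metastable states. For a smooth function $W$, let $\Phi_W(y,z)$ be the infimum, over paths from $y$ to $z$, of the maximum of $W$ along the path. This is a continuous function of $(y,z)$. The following is a self-consistent version of Hajek's depth \cite{Hajek}.

\begin{defn}
The depth of a probability measure $\mu$ is
\[
\dep(\mu)=\inf\big\{\Phi_{W_\mu}(z,y)-W_\mu(z):\ z\in\supp\mu,\ W_\mu(y)<W_\mu(z)\big\}\in[0,\infty].
\]
\end{defn}

It is the smallest barrier that some particle of $\mu$ has to climb in order to reach a lower point. If it is positive, then $\supp\mu$ consists of local minimizers of $W_\mu$, and so it is compact.

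Let $0<b\le\dep(\mu)$ be finite and let $z\in\supp\mu$. The connected component $A$ of $\{W_\mu<W_\mu(z)+b\}$ containing $z$ is called a \emph{cell of height $b$}, and $\ell=W_\mu(z)$ is its \emph{level}. We have $W_\mu\ge\ell$ on $A$ and $W_\mu=\ell+b$ on $\partial A$. Two cells of height $b$ that meet are nested, so they have the same level and coincide. Hence the cells of height $b$ are disjoint and finite in number. A \emph{box} is a closed cube in case (E), and is the whole torus in case (T).

\begin{defn}\label{d:trap}
Let $0<c\le\dep(\mu)$ be finite, and let $A_1,\dots,A_k$ be the cells of height $c$. We call $\mu$ a $c$-trap if there are a box $\Lambda$ containing these cells and $\kappa_0>0$ such that $\cE(\nu)>\cE(\mu)$ whenever
\[
\nu(A_j)=\mu(A_j)\ \text{ for all } j\qquad\text{and}\qquad 0<\dev(\nu):=\max_\Lambda|\nabla W_\nu-\nabla W_\mu|\le\kappa_0 .
\]
\end{defn}

Thus a small change of the force costs energy as long as no mass changes cell. A trap need not be a local minimizer of $\cE$. There are two basic families of examples.

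\begin{prop}\label{p:traps}
\begin{enumerate}
\item Under Assumption~\ref{a:rep}, every $\mu$ with $\dep(\mu)\ge c$ is a $c$-trap.
\item In case {\rm(E)}, let $a$ be a critical point of $V$ such that $\nabla^2V(a)$ and $\nabla^2W_{\delta_a}(a)$ are positive definite. If $a$ is the only minimizer of $W_{\delta_a}$ on its component of $\{W_{\delta_a}<W_{\delta_a}(a)+c\}$, then $\delta_a$ is a $c$-trap.
\end{enumerate}
\end{prop}

The last two assumptions concern the initial condition and the domain.

\begin{assu}\label{a:init}
The measure $\mu$ is a $c$-trap. The law of $X_0$, which may depend on $\eps$ and $N$, is exchangeable. Moreover $\mu_0\to\mu$ weakly in probability, and $\Prob(\mom(\mu_0)\le M_0)\to1$ for some constant $M_0$.
\end{assu}

\begin{assu}\label{a:dom}
The open set $\cD\neq\X$ is the interior of its closure.
\end{assu}

Independent initial positions with law $\mu$ satisfy the conditions on $X_0$. Assumption~\ref{a:dom} excludes features such as thin slits, which the particle might never hit.

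\subsection{The process and its Gibbs measure}

For $x\in\X^N$ let $\mu_x=\frac1N\sum_i\delta_{x_i}$ and $U(x)=N\cE(\mu_x)$. Then \eqref{eq:sde} is the gradient diffusion with generator $\cL=\eps\Delta-\nabla U\cdot\nabla$. Since $\nabla^2U$ is bounded below, it has a unique global strong solution. It is reversible for the probability measure $\pi\propto\e^{-U/\eps}\dd x$, with Dirichlet form $\cQ(f)=\eps\int|\nabla f|^2\dd\pi$. Let $\CP$ and $\CLS$ be the best constants in
\[
\Var_\pi(f)\le\CP\,\cQ(f),\qquad \Ent_\pi(f^2)\le\CLS\,\cQ(f),
\]
where $f$ ranges over all smooth functions, symmetric or not. Thus $\CP$ is the inverse of the spectral gap. Let $\tmix$ be the first time at which the law of $X_t$ is within total variation distance $1/4$ of $\pi$, for every starting point.

\section{Main results}\label{s:main}

\subsection{Exit-time}

Define the \emph{exit-cost} from a point $z$ by
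\[
H(z)=\inf_{y\notin\cD}\Phi_{W_\mu}(z,y)-W_\mu(z).
\]
It is a continuous function of $z$.

\begin{thm}\label{t:exit}
Let Assumptions~\ref{a:pot}, \ref{a:init} and \ref{a:dom} hold, and let $\delta>0$. With probability tending to one, if $H(X^1_0)\le c-\delta$, then the following hold.
\begin{enumerate}
\item Kramers' law: $\ \e^{(H(X_0^1)-\delta)/\eps}\le1+\tau\le\e^{(H(X_0^1)+\delta)/\eps}$.
\item Exit-location: $\ W_\mu(X^1_\tau)\le W_\mu(X^1_0)+H(X^1_0)+\delta$.
\end{enumerate}
The same is true, as $\eps\to0$, for any process that is, for each $\eps$, a limit in law of $X^1$ as $N\to\infty$.
\end{thm}

The last sentence covers the McKean--Vlasov diffusion. The domain may be unbounded, may contain several wells, and may have saddle points on its boundary. If the interaction is repulsive and $\mu$ is carried by the global minimizers of $W_\mu$, then $c$ is arbitrary, so there is no restriction on the exit-cost. For a Dirac mass we obtain the finite-$N$ form of the main theorem of \cite{AT}.

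\begin{cor}\label{c:dirac}
In case {\rm(E)}, let $a$ be a critical point of $V$, let $W=W_{\delta_a}$, and suppose that $\nabla^2V(a)$ and $\nabla^2W(a)$ are positive definite. Let $\cD\ni a$ be bounded and satisfy Assumption~\ref{a:dom}, and suppose that the flow of $-\nabla W$ attracts every point of $\overline\cD$ to $a$. Start all particles at a point whose trajectory under $-\nabla V$ stays in $\cD$ and tends to $a$. Then $\eps\log\tau$ and $W(X^1_\tau)-W(a)$ both converge in probability to $\min_{\partial\cD}W-W(a)$.
\end{cor}

\subsection{Control of the law}

The depth also governs how long the cloud of particles stays in place.

\begin{thm}\label{t:law}
Let Assumption~\ref{a:pot} hold.
\begin{enumerate}
\item Under Assumption~\ref{a:init}, for every $c'<c$,
\[
\sup_{t\le\e^{c'/\eps}}\Big(\dev(\mu_t)+|\cE(\mu_t)-\cE(\mu)|+\sum_j|\mu_t(A_j)-\mu(A_j)|\Big)\longrightarrow0\quad\text{in probability.}
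\]
\item If $\cK$ is a closed subset of some $\cP_M$ on which $\dep<c$, then
\[
\sup_x\Prob_x\big(\mu_t\in\cK\text{ for all }t\le\e^{c/\eps}\big)\longrightarrow0 .
\]
\end{enumerate}
\end{thm}

We will see that $\{\dep<c\}$ is relatively open in $\cP_M$. So the second statement applies to a small neighbourhood of any measure of depth less than $c$.

\subsection{Relaxation time}

Consider case (T) under Assumption~\ref{a:rep}, and let $\cE_*=\min\cE$. By \eqref{eq:taylor}, the minimizers of $\cE$ are exactly the measures of infinite depth. They all have the same effective potential $W_*$, up to an additive constant (see \eqref{eq:osc}). The \emph{critical height} of a function $W$ is
\[
h(W)=\max_{y,z}\big[\Phi_W(y,z)-W(y)-W(z)+\min W\big].
\]
With the convention $\sup\emptyset=0$, we define the finite numbers
\[
h_*=h(W_*),\qquad c_*=\sup\{\dep(\mu):\ \cE(\mu)>\cE_*\},\qquad \Gamma=\max(h_*,c_*).
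\]

\begin{thm}\label{t:relax}
In case {\rm(T)} and under Assumption~\ref{a:rep},
\[
\eps\log\CLS\longrightarrow\Gamma,\qquad\qquad \eps\log\CP-\max\big(h_*,\ c_*-\eps\log N\big)\longrightarrow0 .
\]
Moreover, for every $\delta>0$, eventually $\ \e^{(\Gamma-\delta)/\eps}\le\tmix\le\e^{(\Gamma+\delta)/\eps}\log N$.
\end{thm}

No non-degeneracy is assumed, and $\cE$ may have a continuum of minimizers. The number $h_*$ is the barrier met by one particle when the others are at equilibrium. The number $c_*$ comes from configurations in which the particles hold one another in the wrong wells. Any one of the $N$ particles can be the first to leave such a configuration, which accounts for the term $-\eps\log N$. The relative entropy of the configuration is proportional to $N$, which cancels this gain in $\CLS$.

Two examples on $\T^1$ show that either barrier can dominate.

\emph{Repulsion can remove metastability.} Let $V(y)=-\cos4\pi y$ and $F(y,z)=\alpha\cos4\pi(y-z)$ with $\alpha\ge0$. Every $W_\nu$ is a sinusoid with two wells of equal level, or a constant, so $c_*=0$. Also $W_*=(1-\alpha)_+V$. Hence $\Gamma=2(1-\alpha)_+$. By contrast, the worst one-particle barrier is $\sup_\nu h(W_\nu)=2(1+\alpha)$.

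\emph{Repulsion can create metastability.} Let $V=0$ and $F(y,z)=g(y)g(z)$, where $g(y)=2\cos2\pi y-\cos4\pi y$. Then $W_\nu=sg$ with $s=\int g\dd\nu$, so $W_*=0$ and $h_*=0$. The local minima of $g$ are $g(0)=1$ and $g(\frac12)=-3$, and both local maxima equal $\frac32$. The non-minimizing measures of positive depth are those carried by $\{0,\frac12\}$ with $s>0$, and their depth is $s/2$. Hence $c_*=\frac12$, and
\[
\CLS=\e^{1/(2\eps)+o(1/\eps)},\qquad \CP=\e^{o(1/\eps)}\max\big(1,\ N^{-1}\e^{1/(2\eps)}\big).
\]

\subsection{Comparison to previous results}

Kramers' law for the McKean--Vlasov diffusion was proved under convexity by Herrmann, Imkeller and Peithmann \cite{HIP}. Aleksian and Tugaut \cite{AT} removed convexity, for a law concentrated at a non-degenerate minimizer and a stable domain. Non-gradient coefficients are treated in \cite{AV}, and some repulsive interactions in \cite{CDMTT}. These results concern $N=\infty$.

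For the particle system, Tugaut \cite{Tug} obtained Kramers' law with convex potentials, letting $\eps\to0$ at fixed large $N$. The exchange of the two limits is the subject of \cite{HT}. The non-convex particle system and non-Dirac initial laws are among the extensions proposed in \cite{AT}. In the opposite regime, $N\to\infty$ at fixed $\eps$, the exit of the empirical measure from a well of the free energy is studied in \cite{DG,Mon25}. Theorem~\ref{t:exit} needs neither convexity nor an order of limits. Its proof does not couple the particle with a linear diffusion. It uses the reversibility of the whole system, through a Feynman--Kac bound familiar from hydrodynamic limits \cite{KL}.

At fixed $N$, the theorem of \cite{HKS} gives $\eps\log\CP\to h(U)$. Bounds that are uniform in $N$ were obtained in \cite{GLWZ} under quantitative conditions on the interaction. For linearly convex energies on $\R^d$ they are due to Wang \cite{Wang}, building on Chen, Ren and Wang \cite{CRW}, and to Chewi, Nitanda and Zhang \cite{CNZ}. The bound of \cite{Wang} is expressed through the worst one-particle log-Sobolev constant, and it requires $N$ to exceed a power of that constant. This is exponentially large in $1/\eps$ as soon as one effective potential has two wells. The bound of \cite{CNZ} holds for all $N$, but its logarithm is of order $\eps^{-2}$. The recent works \cite{Mon26,MFL} relate $\CLS$ to inequalities for the mean-field free energy at fixed temperature. To our knowledge, the exponents in Theorem~\ref{t:relax} have not been identified before, nor has the dependence of the spectral gap on $\eps\log N$.

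Several known ideas enter our proof. Lemma~\ref{l:path} is a form of the chaining argument of \cite{HKS}. The defective entropy inequality \eqref{eq:defect} follows the computations of \cite{CRW,Nit}, and we tighten it with a Poincar\'e inequality, as in \cite{Wang}. For large $N$ we use the discrete Bochner method of \cite{BCDP}; see \cite{GSZ,LL} for recent spectral gap bounds for Glauber dynamics in this spirit. For small $N$ we use canonical paths \cite{JS} along balanced random orders, an idea found in \cite{MS}.

\subsection{Discussions on extension}

\subsubsection{Relaxation for other interactions}
Theorem~\ref{t:relax} is proved only on the torus and for repulsive interactions. Some condition on $F$ is necessary, because attraction can produce barriers proportional to $N$ \cite{DG}. We do not know the exponent for a general interaction without such barriers.

\subsubsection{Larger exit-costs and prefactors}
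Theorem~\ref{t:exit} says nothing when the exit-cost exceeds $\dep(\mu)$. By Theorem~\ref{t:law}, the cloud then moves before the time predicted by Kramers' law. All our estimates are on the exponential scale, and we do not study prefactors or the mean of $\tau$.

\section{Intermediate results}\label{s:inter}

From now on $\eps\le1/2$. The letter $C$ denotes constants independent of $\eps$, $N$ and the test functions. The letter $K$ denotes quantities of the form $\eps^{-C}$. Both may change from line to line.

\subsection{Moving one particle}

Let $x^{i,y}$ be the configuration $x$ with $x_i$ replaced by $y$. We call $\{x^{i,y}:y\in\X\}$ an \emph{$i$-line}, and on it we write $U_i(y)=U(x^{i,y})$. The conditional law of $x_i$ under $\pi$ is $\pi_i\propto\e^{-U_i/\eps}$. We denote its expectation, variance and entropy by $P_i$, $\Var_i$ and $\Ent_i$. By \eqref{eq:taylor},
\[
U_i(y)-U_i(x_i)=W_{\mu_x}(y)-W_{\mu_x}(x_i)+\tfrac1{2N}\big(F(y,y)-2F(x_i,y)+F(x_i,x_i)\big).
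\]
So if $\mu_x\in\cP_M$ and $x_i$ lies in a box $\Lambda$, then $U_i$ is $C$-Lipschitz on $\Lambda$ and
\begin{equation}\label{eq:Ui}
\osc_\Lambda(U_i-W_{\mu_x})\le C/N .
\end{equation}
We write $\Phi^\Lambda_W$ for $\Phi_W$ computed with paths in $\Lambda$.

\begin{lem}\label{l:path}
Let $W$ be $L$-Lipschitz on a box $\Lambda$. For all smooth $f$,
\[
\iint_{\Lambda^2}(f(y)-f(z))^2\,\e^{-\Phi^\Lambda_W(y,z)/\eps}\dd y\dd z\le K\int_\Lambda|\nabla f|^2\e^{-W/\eps}\dd y,
\]
where $K$ depends only on $\eps$, $L$ and $\Lambda$. In particular, on the torus, the probability measure $m\propto\e^{-W/\eps}$ satisfies $\Var_m(f)\le K\e^{h(W)/\eps}\int|\nabla f|^2\dd m$.
\end{lem}

\subsection{The killed process}

Let $S_\Omega$ denote the exit-time of $X$ from an open set $\Omega\subset\X^N$.

\begin{lem}\label{l:killed}
Suppose that $\mu_x\in\cP_M$ for all $x\in\Omega$. The following hold for $x\in\Omega$ and $t\ge1$, with constants that depend on $\Omega$ only through $M$.
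\begin{enumerate}
\item The process killed at $S_\Omega$ has transition density $p_t(x,x')\le K^N\e^{(U(x)-U(x'))/(2\eps)}$.
\item Let $g$ be bounded and measurable, and let $\lambda\in\R$. If $\int gf^2\dd\pi-\cQ(f)\le\lambda\int f^2\dd\pi$ for all $f\in C_c^\infty(\Omega)$, then
\[
\E_x\Big[\exp\Big(\int_1^tg(X_s)\dd s\Big);\ S_\Omega>t\Big]\le\e^{CN/\eps+\lambda(t-1)}.
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{l:energy}
Under Assumption~\ref{a:init} there is $M$ such that, for every $\eta\in(0,1]$, the set
\[
\Omega_\eta=\{x:\ \mom(\mu_x)<M,\ \cE(\mu_x)<\cE(\mu)+3\eta\}
\]
satisfies $\Prob(S_{\Omega_\eta}\le\e^{c/\eps})\to0$.
\end{lem}

\subsection{Motion inside a cell}

Let Assumption~\ref{a:init} hold and write $W=W_\mu$. A \emph{band} is an interval $[b,b+3\gamma]\subset(0,c)$, with $\gamma>0$, such that $[\ell+b,\ell+b+3\gamma]$ contains no critical value of $W$ for each of the finitely many levels $\ell$. The critical values form a compact set, which is null by Sard's theorem. So every open subinterval of $(0,c)$ contains a band. Given a band, put
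\[
T=\big\lceil\e^{(b+\gamma/4)/\eps}\big\rceil,\qquad \Omega=\Omega_\eta\cap\{x:\dev(\mu_x)<\kappa\},\qquad S=S_\Omega .
\]
For a cell $A$ of height $b+3\gamma$ and level $\ell$, let $A^-=A\cap\{W<\ell+b\}$. The next result says that a particle explores $A^-$ before it leaves $A$.

\begin{prop}\label{p:cell}
Let $B\subset A^-$ be a closed ball of positive radius. Let $\zeta$ be the exit-time of $X^1$ from $A$, and $\xi$ its hitting time of $B$. If $\kappa$ is small enough, depending on the band, then for every $\eta\in(0,1]$,
\[
\Prob\big(X^1_0\in A^-,\ \zeta\le T\wedge S\big)\to0,\qquad \Prob\big(\zeta\wedge\xi\wedge S>T\big)\to0 .
\]
\end{prop}

\subsection{Escape from shallow states}

\begin{prop}\label{p:escape}
The set $\{\dep<c\}$ is relatively open in $\cP_M$. If $\cK$ is a compact subset of it, there is $\kappa>0$ such that, eventually,
\[
\int_{\{\mu_x\in\cK\}}wf^2\dd\pi\le\frac{\e^{(c-\kappa/2)/\eps}}{N}\,\cQ(f)+\e^{-\kappa/(4\eps)}\int wf^2\dd\pi .
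\]
Here $f\in C_c^\infty(\X^N)$ is arbitrary, and $w:\X^N\to[0,1]$ is any measurable function with $w(x)\le\e^{\kappa/(2\eps)}w(x^{i,y})$ for all $x$, $i$ and $y$.
\end{prop}

\subsection{The heat-bath inequality}

Let $\cG(f)=\sum_i\int\Var_i(f)\dd\pi$ be the Dirichlet form of the dynamics that resamples one particle at a time, and let $\cA=\cG+\cQ$. The following is the central estimate for Theorem~\ref{t:relax}. It says that a repulsive system has no barriers other than those met by single particles.

\begin{prop}\label{p:bath}
In case {\rm(T)} and under Assumption~\ref{a:rep}, for every $\delta>0$, eventually
\[
\Var_\pi(f)+\Ent_\pi(f^2)\le\e^{\delta/\eps}\cA(f)\qquad\text{for all smooth } f .
\]
\end{prop}

In this setting, let $\mathsf H$ be the Hilbert space obtained from the seminorm $\|\cdot\|$ of Assumption~\ref{a:rep} by taking the quotient and completing. The set $\{\delta_y-\delta_z:y,z\in\T^d\}$ is compact in $\mathsf H$; let $R_0$ bound its norms. The difference of the values of $W_\nu-W_\mu$ at $y$ and $z$ is $\langle\nu-\mu,\delta_y-\delta_z\rangle$. Together with \eqref{eq:taylor} at a minimizer, this gives
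\begin{equation}\label{eq:osc}
\osc(W_\nu-W_\mu)\le R_0\|\nu-\mu\|,\qquad \osc(W_\nu-W_*)\le R_0\sqrt{2(\cE(\nu)-\cE_*)} .
\end{equation}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Control of the law: Proof of Theorem~\ref{t:law}}

\step{1} Fix a band, and fix $\kappa\le\kappa_0$ small enough for Proposition~\ref{p:cell}. Let $A_j'$ be the union of the closures of the cells of height $b+3\gamma$ that lie in $A_j$. It is a compact subset of $A_j$. For small $\eta$, no $\nu\in\cP_M$ satisfies
\begin{equation}\label{eq:forbidden}
\dev(\nu)=\kappa,\qquad \cE(\nu)\le\cE(\mu)+3\eta,\qquad \nu(A_j')\ge\mu(A_j)-\eta\ \text{ for all }j .
\end{equation}
Otherwise a limit point as $\eta\to0$ would contradict Definition~\ref{d:trap}. Fix such an $\eta$.

For each cell $A$ of height $b+3\gamma$, the set $A^-$ is open and $\mu(A^-)=\mu(A)$. Hence $(\mu(A)-\mu_0(A^-))_+\to0$ in probability. By Proposition~\ref{p:cell} and exchangeability, the fraction of particles that start in $A^-$ and leave $A$ by time $T\wedge S$ tends to zero in mean. So, with probability tending to one, $\mu_t$ satisfies the last condition in \eqref{eq:forbidden} for all $t\le T\wedge S$.

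With probability tending to one we also have $X_0\in\Omega$ and, by Lemma~\ref{l:energy}, $S_{\Omega_\eta}>T$. On these events, $S\le T$ would force $\mu_S$ to satisfy \eqref{eq:forbidden}. Therefore
\begin{equation}\label{eq:ST}
\Prob(S\le T)\to0 .
\end{equation}

\step{2} Choose the band with $b>c'$. Since $\kappa$ and then $\eta$ can be taken arbitrarily small, Step 1 proves the first statement, except for the lower bound on $\cE(\mu_t)$. That bound follows by compactness of $\cP_M$. Indeed, if $\dev(\nu)=0$ and $\nu(A_j')\ge\mu(A_j)$ for all $j$, then $W_\nu-W_\mu$ is constant on $\Lambda$, and \eqref{eq:taylor} gives $\cE(\nu)-\cE(\mu)=\int W_\mu\dd(\nu-\mu)\ge0$.

\step{3} For the second statement, choose a closed neighbourhood $\cK'$ of $\cK$ in $\cP_{M+1}$ on which $\dep<c$. The interior $\Omega'$ of $\{x:\mu_x\in\cK'\}$ contains $\{x:\mu_x\in\cK\}$. Proposition~\ref{p:escape} with $w=1$ gives $\cQ(f)\ge\frac N2\e^{-(c-\kappa/2)/\eps}\int f^2\dd\pi$ for $f\in C_c^\infty(\Omega')$. Lemma~\ref{l:killed} with $g=0$ then bounds the probability in question by $\exp(CN/\eps-\frac N4\e^{\kappa/(2\eps)})$, which tends to zero.\qed

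\subsection{Exit-time and exit-location: Proof of Theorem~\ref{t:exit}}

Take any band, any cell $A$ of height $b+3\gamma$ and any closed ball $B\subset A^-$. By Proposition~\ref{p:cell} and \eqref{eq:ST}, the event
\begin{equation}\label{eq:event}
\{X^1_0\notin A^-\}\ \cup\ \{X^1\text{ stays in }\overline A\text{ and visits }B\text{ during }[0,T]\}
\end{equation}
has probability tending to one. It is closed in path space. By the portmanteau theorem, the same then holds as $\eps\to0$ for limits in law as $N\to\infty$. We use only these events and the convergence in law of $X^1_0$ to $\mu$, so the argument below covers both assertions.

Let $z_0$ belong to the compact set $Z=\{z\in\supp\mu:H(z)\le c-\delta\}$, and write $H_0=H(z_0)$.

First choose a band in $(H_0,H_0+\delta/2)$, and let $A$ be the cell of $z_0$. Since $b>H_0$, the open set $A^-$ meets $\X\setminus\cD$. By Assumption~\ref{a:dom}, it contains a closed ball $B$ disjoint from $\cD$. If $X^1_0\in A^-$, the event \eqref{eq:event} gives $\tau\le T$ and $X^1_\tau\in\overline A$. Thus, eventually,
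\[
1+\tau\le\e^{(H_0+\delta/2)/\eps},\qquad W_\mu(X^1_\tau)\le W_\mu(z_0)+H_0+\delta/2 .
\]

Next, if $H_0>0$, choose a band in $((H_0-\delta/2)_+,H_0)$. The corresponding cell of $z_0$ has its closure in $\cD$. If $X^1_0\in A^-$, the event \eqref{eq:event} gives $1+\tau\ge T\ge\e^{(H_0-\delta/2)/\eps}$. If $H_0=0$, this lower bound on $1+\tau$ is trivial.

Let $O(z_0)$ be an open neighbourhood of $z_0$, contained in the sets $A^-$ just used, on which $H$ and $W_\mu$ vary by less than $\delta/4$. Both conclusions hold on $\{X^1_0\in O(z_0)\}$, outside an event of vanishing probability. Finitely many sets $O(z_0)$ cover $Z$. The part of $\{H\le c-\delta\}$ that they miss is closed and $\mu$-null, so it contains $X^1_0$ with vanishing probability.\qed

\subsection{Proof of Corollary~\ref{c:dirac}}

Let $H_0=\min_{\partial\cD}W-W(a)>0$. Every path from $a$ to $\X\setminus\cD$ meets $\partial\cD$, and $W$ decreases along the flow line from a point of $\partial\cD$ to $a$. Hence $H(a)=H_0$.

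Take a compact neighbourhood $\mathcal N$ of $\overline\cD$ inside the basin of attraction of $a$, which is open. Flow lines from $\partial\mathcal N$ cross $\partial\cD$, so $c:=\min_{\partial\mathcal N}W-W(a)>H_0$. The component of $a$ in $\{W<W(a)+c\}$ lies in $\mathcal N$, where $a$ is the only minimizer. By Proposition~\ref{p:traps}, $\delta_a$ is a $c$-trap.

It remains to bring the particles near $a$. Since $F_0+\frac{\theta_2}2|\cdot|^2$ is convex and radial,
\begin{equation}\label{eq:split}
\nabla W_{\mu_x}(x_i)=\nabla V(x_i)-\theta_2(x_i-\bar x)+\frac1N\sum_jg_{ij}\,(x_i-x_j),\qquad g_{ij}=g_{ji}\ge0,
\end{equation}
where $\bar x$ is the mean of the $x_j$. By symmetrization, every smooth convex $\psi$ satisfies
\begin{equation}\label{eq:mono}
\sum_{i,j}g_{ij}\,\nabla\psi(x_i)\cdot(x_i-x_j)\ge0 .
\end{equation}
Let $\varphi_t$ be the trajectory of $-\nabla V$ from the starting point, and let $Y^i=X^i-\varphi$. Apply It\^o's formula to $\frac1N\sum_i|Y^i|^p$. Using \eqref{eq:mono}, $\nabla^2V\succeq-C\,\mathrm{Id}$ and Gronwall's lemma, we get $\E|Y^1_t|^p\le\eps\e^{Ct}$. While $|Y^1|\le1$, the drift of $Y^1$ is bounded by $C|Y^1|+\frac CN\sum_j(|Y^j|+|Y^j|^p)$. With $t_0=\log\log(1/\eps)$, Gronwall's lemma gives $\sup_{t\le t_0}|Y^1_t|\to0$ in probability. So $\Prob(\tau\le t_0)\to0$, and $X_{t_0}$ satisfies Assumption~\ref{a:init} with $\mu=\delta_a$. Theorem~\ref{t:exit}, applied from time $t_0$, concludes the proof.\qed

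\subsection{Relaxation time: Proof of Theorem~\ref{t:relax}}

Normalize $\min W_*=0$, let $B_\eta=\{x:\cE(\mu_x)\ge\cE_*+\eta\}$, and fix a small $\delta\in(0,\frac12)$.

\step{1} \emph{Configurations of high energy.} For every $x^0\in\X^N$,
\begin{equation}\label{eq:laplace}
\int_{\{\max_i|x_i-x_i^0|\le\eps\}}\e^{-U(x)/\eps}\dd x\ge K^{-N}\e^{-U(x^0)/\eps}.
\end{equation}
Choosing $\mu_{x^0}$ close to a minimizer shows that, for each $\eta>0$, eventually
\begin{equation}\label{eq:conc}
\pi(B_\eta)\le\e^{-N\eta/(2\eps)} .
\end{equation}

Now apply Proposition~\ref{p:escape} with $\cK=\{\cE\ge\cE_*+\eta/2\}$, $c=c_*+\delta$ and
\[
w=\min\big\{1,\ \exp\big(\theta(U-N\cE_*-N\eta)/\eps\big)\big\}.
\]
Moving one particle changes $U$ by at most $C$, so $w$ is admissible for a small fixed $\theta>0$. We have $w=1$ on $B_\eta$, and $w\le\e^{-\theta N\eta/(2\eps)}$ outside $B_{\eta/2}$. In the last term of the proposition, the part over $B_{\eta/2}$ is absorbed by the left side. We obtain, for each $\eta>0$ and eventually,
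\begin{equation}\label{eq:far}
N\int_{B_\eta}f^2\dd\pi\le2\e^{(c_*+\delta)/\eps}\cQ(f)+\e^{-1/\eps}\int f^2\dd\pi .
\end{equation}

\step{2} \emph{Upper bound on $\CLS$.} We have $|h(W)-h(W')|\le2\osc(W-W')$. By \eqref{eq:Ui} and \eqref{eq:osc}, we can fix $\eta$ such that, eventually, every $i$-line not contained in $B_{2\eta}$ satisfies
\begin{equation}\label{eq:near}
\osc(U_i-W_*)\le\delta/2,\qquad\text{and hence}\qquad \Var_i(f)\le K\e^{(h_*+\delta)/\eps}P_i|\nabla_if|^2
\end{equation}
by Lemma~\ref{l:path}. On the other lines we use $\Var_i(f)\le P_i(f^2)$. Thus
\[
\cG(f)\le K\e^{(h_*+\delta)/\eps}\cQ(f)+N\int_{B_{2\eta}}f^2\dd\pi .
\]
Apply this and \eqref{eq:far} to $f-\int f\dd\pi$, and then use Proposition~\ref{p:bath}:
\[
\cA(f)\le K\e^{(\Gamma+\delta)/\eps}\cQ(f)+\e^{-1/\eps}\Var_\pi(f)\le K\e^{(\Gamma+\delta)/\eps}\cQ(f)+\tfrac12\cA(f).
\]
A second use of Proposition~\ref{p:bath} gives $\CLS\le K\e^{(\Gamma+2\delta)/\eps}$.

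\step{3} \emph{Upper bound on $\CP$.} Let $\chi$ be a smooth function of $\cE(\mu_x)$ with values in $[0,1]$, equal to $1$ outside $B_\eta$ and to $0$ on $B_{2\eta}$. Then $|\nabla\chi|^2\le\frac CN\1_{B_\eta}$. If $\bar\chi$ is the maximum of $\chi$ on a given $i$-line, then $|\chi-\bar\chi|\le\frac CN\1_{B_\eta}$ on that line. Therefore
\[
\Var_i(\chi f)\le2\bar\chi^2\Var_i(f)+CN^{-2}P_i(f^2\1_{B_\eta}).
\]
Since \eqref{eq:near} holds whenever $\bar\chi\neq0$, we get $\cA(\chi f)\le K\e^{(h_*+\delta)/\eps}\cQ(f)+C\int_{B_\eta}f^2\dd\pi$. For $f$ of mean zero, Proposition~\ref{p:bath} and \eqref{eq:far} now give
\begin{align*}
\Var_\pi(f)&\le2\Var_\pi(\chi f)+2\int_{B_\eta}f^2\dd\pi\\
&\le K\Big(\e^{(h_*+2\delta)/\eps}+\frac{\e^{(c_*+2\delta)/\eps}}N\Big)\cQ(f)+\frac12\Var_\pi(f).
\end{align*}
This is the required bound.

\step{4} \emph{Lower bound by $h_*$.} The density $m$ of $x_1$ under $\pi$ is an average of the conditional densities $\pi_1$, each of which is at most $K$. By \eqref{eq:conc} and \eqref{eq:near}, eventually
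\[
\e^{-(W_*+\delta)/\eps}\le m\le\e^{-(W_*-\delta)/\eps}.
\]
Suppose that $h_*>0$ and $\delta<h_*$. Let $(y,z)$ attain the maximum that defines $h_*$, and let $s=\Phi_{W_*}(y,z)$. Then $W_*(y)$ and $W_*(z)$ are less than $s-\delta$, and the component $A$ of $y$ in $\{W_*<s\}$ does not contain $z$. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-\delta]$ and to $0$ on $[-\delta/2,\infty)$. The function $f(x)=\1_A(x_1)\vartheta(W_*(x_1)-s)$ is smooth. It equals $1$ for $x_1$ near $y$, and $0$ for $x_1$ near $z$. Hence
\[
\Var_\pi(f)\ge K^{-1}\e^{-(W_*(y)+W_*(z)+2\delta)/\eps},\qquad \cQ(f)\le K\e^{-(s-2\delta)/\eps},
\]
so $\CP\ge K^{-1}\e^{(h_*-4\delta)/\eps}$. If $h_*=0$, the same bound follows from a fixed function of $x_1$ that equals $0$ and $1$ on two balls in $\{W_*<\delta\}$. Recall also that $\CLS\ge2\CP$.

\step{5} \emph{Lower bound by $c_*$.} We may assume $c_*>0$. Take $\mu$ with $\cE(\mu)>\cE_*$ and $c:=\dep(\mu)>0$, and let $\delta<c$. Choose $x^0\in(\supp\mu)^N$ with $\mu_{x^0}\to\mu$. Let $A^{(i)}$ be the cell of height $c$ that contains $x_i^0$, and set
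\[
f(x)=\prod_i\chi_i(x_i),\qquad \chi_i=\1_{A^{(i)}}\,\vartheta\big(W_\mu-W_\mu(x^0_i)-c\big).
\]
On $\supp f$ we have $W_\mu(x_i)\ge W_\mu(x_i^0)$ for all $i$. So \eqref{eq:taylor} gives
\begin{equation}\label{eq:box}
\cE(\mu_x)\ge\cE(\mu)+\tfrac12\|\mu_x-\mu\|^2-o(1)\qquad\text{on }\supp f .
\end{equation}
By \eqref{eq:laplace}, $\int f^2\e^{-U/\eps}\dd x\ge\e^{-N(\cE(\mu)+o(1))/\eps}$. The region $\{\|\mu_x-\mu\|>\delta\}$ therefore contributes to $\cQ(f)$, eventually, at most
\[
N\e^{-N\delta^2/(4\eps)}\int f^2\dd\pi\le N\e^{-c/\eps}\int f^2\dd\pi .
\]
On an $i$-line that meets the complementary region, $\osc(U_i-W_\mu)\le(R_0+1)\delta$. Hence $P_i|\nabla\chi_i|^2\le K\e^{-(c-C_1\delta)/\eps}P_i\chi_i^2$, with $C_1=R_0+2$. Multiplying by the other factors of $f^2$, integrating and summing over $i$, we conclude that
\[
\cQ(f)\le KN\e^{-(c-C_1\delta)/\eps}\int f^2\dd\pi .
\]
By \eqref{eq:box} and \eqref{eq:conc}, eventually $\pi(\supp f)\le\e^{-N}$. The Cauchy--Schwarz and Jensen inequalities give $\Var_\pi(f)\ge\frac12\int f^2\dd\pi$ and $\Ent_\pi(f^2)\ge N\int f^2\dd\pi$. Thus
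\[
\CP\ge(KN)^{-1}\e^{(c-C_1\delta)/\eps},\qquad \CLS\ge K^{-1}\e^{(c-C_1\delta)/\eps}.
\]
Letting $\delta\to0$ and $c\to c_*$ proves the two limits.

\step{6} \emph{Mixing time.} By Lemma~\ref{l:killed} with $\Omega=\X^N$, the relative entropy of the law of $X_1$ with respect to $\pi$ is at most $CN/\eps$. It then decays at rate $4/\CLS$. Pinsker's inequality gives $\tmix\le1+\CLS\log(CN/\eps)$.

Testing against an eigenfunction for the spectral gap gives $\tmix\ge\CP\log2$. Finally, start from $\mu^{\otimes N}$ with $\mu$ as in Step 5, and let $c'<c$. By Proposition~\ref{p:traps} and Theorem~\ref{t:law}, the energy at time $\e^{c'/\eps}$ tends to $\cE(\mu)>\cE_*$ in probability. In view of \eqref{eq:conc}, eventually $\tmix\ge\e^{c'/\eps}$.\qed

\section{Proofs of the intermediate results}\label{s:interproofs}

\subsection{Examples of traps: Proof of Proposition~\ref{p:traps}}

Let $\nu$ give the same mass as $\mu$ to each cell. Then $\int W_\mu\dd(\nu-\mu)\ge0$. Under Assumption~\ref{a:rep}, \eqref{eq:taylor} gives $\cE(\nu)\ge\cE(\mu)+\frac12\|\nu-\mu\|^2$. If $\|\nu-\mu\|=0$, then $W_\nu-W_\mu$ is constant by the Cauchy--Schwarz inequality, so $\dev(\nu)=0$. This proves the first statement.

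For the second, write $W=W_{\delta_a}$ and let $\nu$ be carried by the cell, which is bounded. Put $s^2=\int|y-a|^2\dd\nu$ and $\bar u=\int(y-a)\dd\nu$. By \eqref{eq:taylor}, $\cE(\nu)-\cE(\delta_a)=I_1+\frac12I_2$, where
\[
I_1=\int(W-W(a))\dd\nu\ge s^2/C,\qquad I_2=\int(W_\nu-W)\dd(\nu-\delta_a)\ge-C\dev(\nu).
\]
After decreasing $\kappa_0$, it therefore suffices to treat small $s>0$. The expansion
\[
F_0(u-v)-F_0(u)-F_0(-v)+F_0(0)=-u\cdot\nabla^2F_0(0)v+O\big(|u||v|(|u|+|v|)\big)
\]
gives $I_2=-\bar u\cdot\nabla^2F_0(0)\bar u+O(s^3)$.

Let $|u|_*^2=u\cdot\nabla^2W(a)u$. Since $\nabla^2V(a)$ is positive definite, there is $\theta\in(0,1)$ with $\theta\nabla^2W(a)\succeq\nabla^2F_0(0)$. Consider the convex function $\omega(u)$ equal to $\frac12|u|_*^2$ for $|u|_*\le r$, and to $r|u|_*-\frac12r^2$ otherwise. For small fixed $r$, we have $W(a+u)-W(a)\ge\theta\omega(u)+|u|^2/C$ on the cell. Jensen's inequality gives $I_1\ge\frac\theta2|\bar u|_*^2+s^2/C$ for small $s$. Hence $I_1+\frac12I_2\ge s^2/C-Cs^3>0$.\qed

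\subsection{Chaining: Proof of Lemma~\ref{l:path}}

Tile $\Lambda$ by at most $K$ equal closed cubes with side comparable to $\eps$. For a tile $Q$, let $\hat Q$ be the union of the tiles that touch it. Given two tiles $Q$ and $Q'$, let $s=\min_{Q\times Q'}\Phi^\Lambda_W$, and join them by a path on which $W\le s+\eps$. Among the tiles met by this path there is a chain $Q=Q_0,\dots,Q_n=Q'$ of distinct tiles, each touching the next. On every $\hat Q_j$ we have $W\le s+C\eps$.

Let $f_j$ be the average of $f$ on $Q_j$. The Poincar\'e inequality on the rectangle $\hat Q_j$ bounds both $|f_j-f_{j+1}|^2$ and $\int_{Q_j}|f-f_j|^2$ by
\[
K\int_{\hat Q_j}|\nabla f|^2\le K\e^{s/\eps}\int_\Lambda|\nabla f|^2\e^{-W/\eps}.
\]
Since $n\le K$, a bound of the same form holds for $\iint_{Q\times Q'}(f(y)-f(z))^2$. Multiply by $\e^{-s/\eps}$ and sum over $Q$ and $Q'$ to get the first claim.

For the second, normalize $\min W=0$, so that $\int\e^{-W/\eps}\ge1/K$. Then use $W(y)+W(z)\ge\Phi_W(y,z)-h(W)$ in $\Var_m(f)=\frac12\iint(f(y)-f(z))^2\dd m\dd m$.\qed

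\subsection{The killed process: Proofs of Lemmas~\ref{l:killed} and \ref{l:energy}}

\begin{proof}[Proof of Lemma~\ref{l:killed}]
On $\Omega$ we have $|U|+|\Delta U|\le CN$. The volume of $\Omega$ is at most $C^N$, because in case (E) it lies in a ball of radius $M\sqrt N$ in $\R^{Nd}$. The symmetric kernel
\[
k_t(x,x')=\e^{-U(x)/(2\eps)}p_t(x,x')\e^{U(x')/(2\eps)}
\]
is the Dirichlet heat kernel of the non-positive self-adjoint operator $\mathcal S=\eps\Delta+\frac12\Delta U-\frac1{4\eps}|\nabla U|^2$ on $L^2(\Omega,\mathrm dx)$. The Feynman--Kac formula gives $k_1\le\e^{CN}(C/\eps)^{Nd/2}\le K^N$. For $t\ge1$,
\[
k_t(x,x')=\big\langle k_{1/2}(x,\cdot),\e^{(t-1)\mathcal S}k_{1/2}(x',\cdot)\big\rangle\le\sqrt{k_1(x,x)k_1(x',x')}\le K^N .
\]
This is the first claim. The hypothesis of the second says that $\mathcal S+g\le\lambda$. The expectation there equals
\[
\e^{U(x)/(2\eps)}\big\langle k_1(x,\cdot),\ \e^{(t-1)(\mathcal S+g)}\e^{-U/(2\eps)}\big\rangle ,
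\]
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:energy}]
We will take $M\ge M_0+2$. We may then condition on a starting point $x$ with $\mom(\mu_x)\le M-2$ and $\cE(\mu_x)\le\cE(\mu)+\eta$. Write $S'=S_{\Omega_\eta}$.

\step{1} \emph{Exit through the energy.} By Lemma~\ref{l:killed}, for each integer $n\ge1$,
\[
\Prob_x\big(S'>n,\ \cE(\mu_n)\ge\cE(\mu)+2\eta\big)\le K^N\e^{-N\eta/(2\eps)} .
\]
On $\Omega_\eta$ we have $\cL\e^{U/\eps}=(\Delta U)\e^{U/\eps}\le CN\e^{U/\eps}$. By optional stopping, the probability that the energy of the process stopped at $S'$ rises by $\eta$ from its value at time $n\ge0$, before time $n+1$, is at most $\e^{CN-N\eta/\eps}$. The sum of these bounds over $n\le\e^{c/\eps}$ tends to zero.

\step{2} \emph{Exit through the moment, in case {\rm(E)}.} Regard $\mom$ as a function of $x$. On $\Omega_\eta$, the energy bounds $|\bar x|$ independently of $M$. Using \eqref{eq:split}, \eqref{eq:mono} and $\theta_1>\theta_2$, we get $\cL(\mom^p)\le C_2-pa\,\mom^p$, with $a>0$ and $C_2$ independent of $M$. Since $s\mapsto s^{1/p}$ is concave and $\mom\ge1$, it follows that $\cL\mom\le C_2-a\mom$. Also
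\[
|\nabla\mom|^2\le N^{-2}\mom^{2-2p}\sum_i(1+|x_i|^2)^{p-1}\le N^{-2/p}.
\]
Choose $M$ with $a(M-2)\ge C_2+1$, and put $\beta=N^{1/p}/\eps$. On $\Omega_\eta$,
\[
\cL\e^{\beta\mom}\le\beta(C_2+1-a\mom)\e^{\beta\mom}\le C\beta\e^{\beta(M-2)} .
\]
Hence $\Prob_x(S'\le\e^{c/\eps},\ \mom(\mu_{S'})=M)\le(1+C\beta\e^{c/\eps})\e^{-2\beta}\to0$.
\end{proof}

\subsection{Motion inside a cell: Proof of Proposition~\ref{p:cell}}

Let $a>0$ be a lower bound for $|\nabla W|$ on $\overline A\setminus A^-$. By \eqref{eq:Ui}, we can choose $\kappa\le a/4$ so small that, eventually,
\begin{equation}\label{eq:compare}
\osc_\Lambda(U_i-W)\le\gamma/8\qquad\text{whenever }x\in\Omega\text{ and }x_i\in\Lambda .
\end{equation}

\step{1} \emph{Geometry.} Follow the flow of $-\nabla W/|\nabla W|^2$ from $z$ for time $(W(z)-\ell-b)_+$. This retracts $A$ continuously onto $A\cap\{W\le\ell+b\}$, so the latter set is path-connected. Therefore
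\begin{equation}\label{eq:conn}
\Phi^\Lambda_W(z,y)\le\max(W(z),\ell+b)\qquad\text{for }z\in A,\ y\in A^- .
\end{equation}

\step{2} \emph{Time spent on the slope.} Let $E=A\cap\{b\le W-\ell\le b+\gamma\}$. Let $B'$ be a ball of radius $\eps$ centred at a point of $A\cap\supp\mu$. For $z\in E$ and $y\in B'$ we have $W(z)\ge\Phi_W^\Lambda(z,y)$ and $W(z)\ge W(y)+b-C\eps$. Integrate $f(z)^2\le2(f(z)-f(y))^2+2f(y)^2$ against $\e^{-W(z)/\eps}$ over $E\times B'$. Lemma~\ref{l:path} gives
\[
\int_Ef^2\e^{-W/\eps}\le K\int_\Lambda\big(\eps|\nabla f|^2+\e^{-b/\eps}f^2\big)\e^{-W/\eps}.
\]
Now let $f\in C_c^\infty(\Omega)$. On each $i$-line, either $f$ vanishes for all $x_i\in\Lambda$, or \eqref{eq:compare} lets us replace $W$ by $U_i$ at the cost of a factor $\e^{\gamma/(8\eps)}$. Integrating and summing over $i$, we find that eventually
\[
\e^{-\gamma/(4\eps)}\int N\mu_x(E)f^2\dd\pi\le\cQ(f)+N\e^{-b/\eps}\int f^2\dd\pi .
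\]
By Lemma~\ref{l:killed} and Markov's inequality, for integers $1\le n\le T$,
\[
\Prob\Big(S>n,\ \int_1^n\mu_t(E)\dd t\ge\e^{3\gamma/(4\eps)}\Big)\le\exp\Big(\frac{CN}\eps+N\e^{\gamma/(4\eps)}-N\e^{\gamma/(2\eps)}\Big)\le T^{-2}.
\]
Take a union bound over $n$, and consider the largest integer smaller than $T\wedge S$. By exchangeability,
\begin{equation}\label{eq:occupation}
\E\int_0^{T\wedge S}\1_E(X^1_t)\dd t=\E\int_0^{T\wedge S}\mu_t(E)\dd t\le\e^{3\gamma/(4\eps)}+3 .
\end{equation}

\step{3} \emph{The particle stays in $A$.} Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,b]$ and to $1$ on $[b+\gamma,\infty)$. Put
\[
\psi=\vartheta(W-\ell)\exp\frac{W-\ell-b-3\gamma}{2\eps}.
\]
Then $\psi=0$ on $A^-$ and $\psi=1$ on $\partial A$. If $\dev(\nu)\le\kappa$, then on $A\cap\{W-\ell>b+\gamma\}$ and for small $\eps$,
\[
\eps\Delta\psi-\nabla W_\nu\cdot\nabla\psi\le\psi\Big(\frac{\Delta W}2-\frac{|\nabla W|^2}{4\eps}+\frac{\kappa|\nabla W|}{2\eps}\Big)\le0 .
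\]
On $E$ the left side is at most $K\e^{-\gamma/\eps}$. It\^o's formula up to time $\zeta\wedge T\wedge S$ and \eqref{eq:occupation} give
\[
\Prob(X^1_0\in A^-,\ \zeta\le T\wedge S)\le K\e^{-\gamma/(4\eps)}\to0 .
\]

\step{4} \emph{The particle visits $B$.} Fix $\theta>0$ and a set $J$ of at least $\theta N$ indices. Let
\[
\Omega_J=\Omega\cap\{x:\ x_i\in A\setminus B\text{ for all }i\in J\}.
\]
By \eqref{eq:conn}, $\Phi^\Lambda_W(z,y)\le W(z)+b$ on $A\times B$. So Lemma~\ref{l:path} gives
\[
\int_Af^2\e^{-W/\eps}\le K\e^{b/\eps}\int_\Lambda|\nabla f|^2\e^{-W/\eps}
\]
for functions $f$ that vanish on $B$. Use this with \eqref{eq:compare} on the $i$-lines, for $i\in J$. Eventually,
\[
\cQ(f)\ge\theta N\e^{-(b+\gamma/6)/\eps}\int f^2\dd\pi\qquad\text{for }f\in C^\infty_c(\Omega_J).
\]
By Lemma~\ref{l:killed}, $\Prob(S_{\Omega_J}>T)\le\exp(CN/\eps-\frac12\theta N\e^{\gamma/(12\eps)})$. The sum of these bounds over the at most $2^N$ sets $J$ tends to zero. So, with probability tending to one, either $S\le T$ or fewer than $\theta N$ particles remain in $A\setminus B$ throughout $[0,T]$. By exchangeability, $\limsup\Prob(\zeta\wedge\xi\wedge S>T)\le\theta$. Since $\theta$ is arbitrary, the proof is complete.\qed

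\subsection{Escape from shallow states: Proof of Proposition~\ref{p:escape}}

If $\dep(\nu)<c$, there are $z\in\supp\nu$, a point $y$ with $W_\nu(y)<W_\nu(z)$, and a path from $z$ to $y$ on which $W_\nu<W_\nu(z)+c$. These strict inequalities persist, with a margin, when $z$ and $y$ move in small balls and $\nu$ moves in a small neighbourhood in $\cP_M$. On such a neighbourhood, the mass of the ball around $z$ stays bounded below. This proves that $\{\dep<c\}$ is open.

By compactness, there are a box $\Lambda$ and $\kappa>0$ with the following property. For every $\nu\in\cK$, the pairs $(z,y)\in\Lambda^2$ such that
\[
W_\nu(y)\le W_\nu(z)-2\kappa,\qquad \Phi^\Lambda_{W_\nu}(z,y)\le W_\nu(z)+c-2\kappa
\]
have measure at least $\kappa$ under $\nu(\mathrm dz)\dd y$.

Let $G_i$ be the set of pairs $(x,y)$ such that $\mu_x\in\cK$, $(x_i,y)\in\Lambda^2$ and
\[
U_i(y)\le U_i(x_i)-\kappa,\qquad \Phi^\Lambda_{U_i}(x_i,y)\le U_i(x_i)+c-\kappa .
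\]
By \eqref{eq:Ui}, for large $N$ we have $\sum_i\int\1_{G_i}(x,y)\dd y\ge\kappa N$ whenever $\mu_x\in\cK$. Hence
\[
\kappa N\int_{\{\mu_x\in\cK\}}wf^2\dd\pi\le2\sum_i\iint_{G_i}\Big[\big(f(x)-f(x^{i,y})\big)^2+w(x)f(x^{i,y})^2\Big]\pi(\mathrm dx)\dd y .
\]
Apply Lemma~\ref{l:path} to $U_i$ on each $i$-line. The first terms then contribute at most $K\e^{(c-\kappa)/\eps}\cQ(f)$. On $G_i$, the density of $w\pi$ at $x$ is at most $\e^{-\kappa/(2\eps)}$ times its value at $x^{i,y}$. So the second terms contribute at most $2N|\Lambda|\e^{-\kappa/(2\eps)}\int wf^2\dd\pi$. Dividing by $\kappa N$ gives the result.\qed

\subsection{The heat-bath inequality: Proof of Proposition~\ref{p:bath}}

We begin with a lemma on random orders. Its purpose is to turn one configuration into another, one particle at a time, while the empirical measure stays much closer to a straight line than its typical fluctuations would allow.

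\begin{lem}\label{l:order}
Let $\mathcal V\subset\mathsf H$ be compact and let $\delta>0$. There is $C$ such that the following holds for all large $N$ and all $v_1,\dots,v_N\in\mathcal V$. If $T_1,\dots,T_N$ are independent and uniform on $[0,1]$, and $e(t)=\sum_i(\1_{T_i\le t}-t)v_i$, then
\[
\Prob\Big(\sup_{t\in[0,1]}\|e(t)\|\le\delta\sqrt N\Big)\ge N^{-C}.
\]
\end{lem}

\begin{proof}
The process $e(t)/(1-t)$ is a martingale. Doob's inequality on $[0,\frac12]$ and time reversal give, for any finite family of vectors,
\begin{equation}\label{eq:doob}
\E\sup_t\|e(t)\|^2\le8\sum_i\|v_i\|^2 .
\end{equation}
Let $R_1$ bound the norms in $\mathcal V$. Choose an integer $m$ with $4R_1/\sqrt m\le\delta/3$, and then $\delta'>0$ with $\sqrt{2m}\,\delta'\le\delta/3$. Split $\mathcal V$ into $n$ sets of diameter at most $\delta'$. This splits the indices into $n$ classes. Split $[0,1]$ into $m$ equal blocks.

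Consider the event that, for every class $I$ and every $l\le m$, exactly $\lfloor l|I|/m\rfloor$ of the times $(T_i)_{i\in I}$ are at most $l/m$. The block counts of each class then differ by at most one, so they form a mode of their multinomial law. Hence this event has probability at least $(N+1)^{-mn}$.

Condition on it. In each class, the indices with $T_i\le l/m$ form a uniform subset of prescribed size, independently of the other classes. So the mean of $e(l/m)$ has norm at most $nR_1$, and its variance is at most $N\delta'^2$. By Chebyshev's inequality, with conditional probability at least $\frac12$,
\[
\max_l\|e(l/m)\|\le nR_1+\sqrt{2mN}\,\delta' .
\]

Now condition on the block of every $T_i$, which determines the values $e(l/m)$. Each block contains at most $N/m+n$ of the times. On a block, the difference between $e$ and its linear interpolation is, after rescaling time, a process of the same form built from these indices. These $m$ processes are independent. By \eqref{eq:doob}, with probability at least $2^{-m}$ they are all bounded by $4R_1\sqrt{N/m+n}$. For large $N$ the sum of the two bounds is at most $\delta\sqrt N$.
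\end{proof}

We will twice use Rothaus's inequality \cite[Lemma 5.1.4]{BGL}: for any probability measure, $\Ent(f^2)\le\Ent((f-\bar f)^2)+2\Var(f)$, where $\bar f$ is the mean of $f$.

\step{1} \emph{A product reference measure.} By Schauder's theorem there is a probability measure $\nu$ with $\nu\propto\e^{-W_\nu/\eps}$. Put
\[
\phi(y)=\delta_y-\nu\in\mathsf H,\qquad \Sigma(x)=\sum_i\phi(x_i),\qquad q(x)=\frac{\|\Sigma(x)\|^2}{2N}=\frac N2\|\mu_x-\nu\|^2 .
\]
Then $\|\phi\|\le R_0$ and $\int\phi\dd\nu=0$. By \eqref{eq:taylor}, $\pi=Z^{-1}\e^{-q/\eps}\nu^{\otimes N}$. Since $\int q\dd\nu^{\otimes N}\le R_0^2/2$, Jensen's inequality gives
\begin{equation}\label{eq:Z}
\e^{-R_0^2/(2\eps)}\le Z\le1 .
\end{equation}

\step{2} \emph{A defective entropy inequality.} We have $\pi_i=Z_i^{-1}\e^{-g_i/\eps}\nu$, where
\[
g_i(y)=\frac1N\sum_{j\ne i}\langle\phi(y),\phi(x_j)\rangle+\frac{\|\phi(y)\|^2}{2N}.
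\]
Jensen's inequality gives $\log Z_i\ge-R_0^2/(2N\eps)$. Moreover $\sum_ig_i(x_i)\ge2q(x)-R_0^2/2$.

Let $\rho=f^2\pi$ be a probability measure, with conditional laws $\rho_i$, and write $\KL$ for relative entropy. Tensorization gives $\KL(\rho|\nu^{\otimes N})\le\sum_i\E_\rho\KL(\rho_i|\nu)$. Therefore
\[
\sum_i\E_\rho\KL(\rho_i|\pi_i)\ge\KL(\rho|\nu^{\otimes N})+\frac{2\E_\rho q-R_0^2}\eps\ge\KL(\rho|\pi)-\frac{R_0^2}\eps ,
\]
where the last step uses $q\ge0$ and $Z\le1$. The left side is $\sum_i\int\Ent_i(f^2)\dd\pi$.

On an $i$-line, apply the log-Sobolev inequality for Lebesgue measure on $\T^d$ to $f\sqrt{\pi_i}$. Since $|\log\pi_i|+|\nabla\log\pi_i|\le C/\eps$, this gives $\Ent_i(f^2)\le KP_i(\eps|\nabla_if|^2+f^2)$. By Rothaus's inequality we may replace $P_i(f^2)$ by $\Var_i(f)$. Altogether, for all smooth $f$,
\begin{equation}\label{eq:defect}
\Ent_\pi(f^2)\le K\cA(f)+\frac{R_0^2}\eps\int f^2\dd\pi .
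\end{equation}
By Rothaus's inequality for $\pi$, it now suffices to prove the bound on $\Var_\pi(f)$. We distinguish two ranges of $N$.

\step{3} \emph{The case $N\ge\eps^{-3}$.} Let $t=1/(N\eps)$, $D_i=\mathrm{Id}-P_i$ and $\xi_i=P_i[\phi(x_i)D_if]\in\mathsf H$. Fix $i\ne j$ and condition on all the other coordinates. The pair $(y,z)=(x_i,x_j)$ then has law proportional to
\[
\e^{-t\langle\phi(y),\phi(z)\rangle}\,m(\mathrm dy)\,m(\mathrm dz)
\]
for some probability measure $m$. Its density with respect to $m\otimes m$ is $1+O(t)$. In this step, $\E$ and $|\cdot|_2$ refer to this law. With $s^2=|D_if|_2^2+|D_jf|_2^2$, we claim that
\begin{equation}\label{eq:pair}
\E[D_if\,D_jf]\ge t\,\E\langle\xi_i,\xi_j\rangle-Ct^2s^2 .
\end{equation}

Project $f$ orthogonally onto the closed space of sums of functions of one variable. Up to an additive constant, $f=u(y)+v(z)+r$, where $\int u\dd m=\int v\dd m=0$ and $P_ir=P_jr=0$. Then
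\[
D_if=(u-P_iu)+r,\qquad D_jf=(v-P_jv)+r,
\]
and both sums are orthogonal. Put $\alpha=\int u\phi\dd m$ and $\beta=\int v\phi\dd m$. Expanding the exponential gives, uniformly in $y$ and $z$,
\[
P_iu=-t\langle\alpha,\phi(z)\rangle+O(t^2|u|_2),\qquad P_jv=-t\langle\phi(y),\beta\rangle+O(t^2|v|_2).
\]
In particular $|u|_2+|v|_2+|r|_2\le Cs$ for small $t$. Since $u-P_iu$ is orthogonal to $v$,
\[
\E[D_if\,D_jf]=|r|_2^2-\E[(u-P_iu)P_jv]=|r|_2^2+t\langle\alpha,\beta\rangle+O(t^2s^2).
\]
On the other hand, $\xi_i-\alpha$ and $\xi_j-\beta$ have $L^2$ norms at most $C(ts+|r|_2)$. Hence
\[
\E[D_if\,D_jf]-t\,\E\langle\xi_i,\xi_j\rangle\ge|r|_2^2-Cts|r|_2-Ct^2s^2 .
\]
Minimizing the right side over $|r|_2$ proves \eqref{eq:pair}.

Integrate \eqref{eq:pair} and sum over $i\neq j$. We have $\sum_{i\ne j}\langle\xi_i,\xi_j\rangle\ge-\sum_i\|\xi_i\|^2$ and $\|\xi_i\|^2\le R_0^2\Var_i(f)$. Since $t$ and $Nt^2$ are at most $\eps$, eventually
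\[
\int\Big(\sum_iD_if\Big)^2\dd\pi\ge(1-R_0^2t-CNt^2)\,\cG(f)\ge\tfrac12\cG(f).
\]
The bounded non-negative operator $\sum_iD_i$ has quadratic form $\cG$, and its kernel consists of the constants. The last inequality shows that it has no spectrum in $(0,\frac12)$. Thus $\Var_\pi(f)\le2\cG(f)$.

\step{4} \emph{The case $N<\eps^{-3}$: reduction to bounded $q$.} Let $R=3R_0^2+2$ and $B=\{q\le R\}$. By \eqref{eq:Z}, $\pi(B^c)\le\e^{-a}$, where $a=2(R_0^2/\eps+1)$. In particular $\pi(B)\ge\frac12$. The variational formula for entropy gives $a\int_{B^c}g^2\dd\pi\le\Ent_\pi(g^2)+\int g^2\dd\pi$. With \eqref{eq:defect}, this yields
\[
\int_{B^c}g^2\dd\pi\le K\cA(g)+\frac12\int g^2\dd\pi .
\]
Take for $g$ the function $f$ minus its mean on $B$. We obtain
\begin{equation}\label{eq:reduce}
\Var_\pi(f)\le K\cA(f)+2\iint_{B\times B}(f(x)-f(x'))^2\,\pi(\mathrm dx)\pi(\mathrm dx').
\end{equation}

\step{5} \emph{The case $N<\eps^{-3}$: canonical paths.} Fix $\delta\in(0,1)$ and let $x,x'\in B$. Apply Lemma~\ref{l:order} to the vectors $v_i=\delta_{x'_i}-\delta_{x_i}$, which lie in a fixed compact set. Call the times $(T_i)$ \emph{good} for $(x,x')$ if $\sup_t\|e(t)\|\le\delta\sqrt N$. Since $N<\eps^{-3}$, they are good with probability at least $1/K$.

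Let $(x(t),x'(t))$ be obtained from $(x,x')$ by exchanging $x_i$ and $x'_i$ for all $i$ with $T_i\le t$. Then
\[
\Sigma(x(t))=(1-t)\Sigma(x)+t\Sigma(x')+e(t),\qquad \Sigma(x'(t))=t\Sigma(x)+(1-t)\Sigma(x')-e(t).
\]
On $B$ we have $\|\Sigma\|\le\sqrt{2RN}$. For good times, convexity of $\|\cdot\|^2$ therefore gives
\begin{equation}\label{eq:good}
q(x(t))+q(x'(t))\le q(x)+q(x')+C_3\delta\qquad\text{for all }t,
\end{equation}
where $C_3=2\sqrt{2R}+1$ does not depend on $\delta$.

The path $x(\cdot)$ goes from $x$ to $x'$ in $N$ jumps. Let $(\hat x,\hat x')$ be the pair just before time $T_i$, so that the jump at $T_i$ goes from $\hat x$ to $\hat x^{i,\hat x'_i}$. By the Cauchy--Schwarz inequality,
\[
(f(x)-f(x'))^2\le KN\sum_i\E\Big[\1_{\rm good}\,\big(f(\hat x)-f(\hat x^{i,\hat x_i'})\big)^2\Big],
\]
where the expectation is over the times. For fixed times and fixed $i$, the map $(x,x')\mapsto(\hat x,\hat x')$ preserves $\nu^{\otimes N}\otimes\nu^{\otimes N}$. Change variables and use \eqref{eq:good}. With $B'=\{q\le2R+C_3\}$, the double integral in \eqref{eq:reduce} is at most
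\[
K\e^{C_3\delta/\eps}\sum_i\iint_{B'\times B'}\big(f(x)-f(x^{i,x'_i})\big)^2\,\pi(\mathrm dx)\pi(\mathrm dx').
\]

For $x,x'\in B'$ we have $\|\mu_x-\mu_{x'}\|\le C/\sqrt N$. By \eqref{eq:Ui} and \eqref{eq:osc}, for large $N$ the conditional density $\pi_i$ on the $i$-line through $x'$ is at most $\e^{\delta/\eps}$ times the one on the $i$-line through $x$. Make this replacement, drop the restriction to $B'\times B'$, and integrate out the other coordinates of $x'$. The last sum is then at most $2\e^{\delta/\eps}\cG(f)$. With \eqref{eq:reduce}, eventually
\[
\Var_\pi(f)\le K\e^{(C_3+1)\delta/\eps}\cA(f).
\]
Since $\delta$ is arbitrary, the proposition follows.\qed

\end{document}
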